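\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\hT}{\widehat{\mathbb T}}
\newcommand{\hP}{\widehat P}
\newcommand{\hF}{\widehat F}
\newcommand{\tF}{\widetilde F}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rot}{\operatorname{Rot}}

\begin{document}

\title{Linear representations of genus one mapping class groups\\ and classes of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct finite-dimensional real representations of the mapping class group of the torus with any number of marked points that are injective on every subgroup supported in a planar subsurface. More generally, for each $R$, a single representation detects all non-trivial mapping classes of width at most $R$. The dimension grows with $R$, so the linearity of these groups is not settled.
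\end{abstract}

\section{Introduction}

For $n\geq 2$, let $P$ be a set of $n$ points of the torus $\T=\R^2/\Z^2$, and let $\M_n$ denote the group of isotopy classes of orientation-preserving homeomorphisms of $(\T,P)$. It is an old question whether mapping class groups are linear~\cite[Problem~30]{Bir}. The answer is positive for punctured discs, since the \emph{Lawrence--Krammer--Bigelow representation} is faithful~\cite{Big,Kra}, and hence for punctured spheres and the closed surface of genus two~\cite{BB,Kor}. The groups $\M_2$ and $\M_3$ are linear because of their relationship with the Artin groups of types $A_3$ and $D_4$~\cite{Sor}. As far as we know, the question is open for $\M_n$ if $n\geq 4$.

The Lawrence--Krammer--Bigelow representation is the homology of a two-point configuration space with coefficients in a generic local system of rank one. In positive genus, this local system does not extend from a disc to the whole surface~\cite{AK}. One remedy is to use coefficients in the group ring of a Heisenberg group~\cite{AK,BPS}. Detcherry and Martel proved that the resulting action is faithful on a certain pure braid subgroup, but also that this ring embeds in no complex matrix algebra~\cite{DM}. Finite-dimensional representations are obtained at roots of unity~\cite{DRM}, where the theorem of Bigelow and Krammer no longer applies.

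Our first aim is to show that in genus one it is possible to keep generic parameters, finite dimension and the action of the whole mapping class group. We pass to a finite covering of $\T$, and we balance each singularity of the local system by an opposite one, half a period away. The local system is then invariant for reasons of symmetry, and on a long annulus it coincides with the planar one.

To state the result, let $\B_n$ be the kernel of the action of $\M_n$ on $H_1(\T;\Z)$. Let $c\subset \T\setminus P$ be a non-separating simple closed curve. Its lifts to the infinite cyclic covering defined by intersection with $c$ are closed curves $c^{(j)}$, $j\in\Z$, which we number consecutively. If $c'$ is a simple closed curve parallel to $c$ in $\T$, let $w(c,c')$ be the least $r\geq 0$ for which some lift of $c'$ lies in the closed region between $c^{(0)}$ and $c^{(r)}$. This is a variant of the overlap of~\cite{Irm} and the crossing number of~\cite{BHMMW}. The \emph{width} $w(f)$ of $f\in\B_n$ is the minimum of $w(c,F(c))$ over all such curves $c$ and all homeomorphisms $F$ that represent $f$.

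\begin{thm}\label{main}
Let $n\geq 2$ and $R\geq 0$ be integers, and let $N=4R+16$. There exists a representation $\rho_R:\M_n\to\GL_d(\R)$, where
\[
d\leq n!\,N^{n+1}(nN+2)^4+2,
\]
such that $\ker\rho_R\subset\B_n$, and $w(f)>R$ for every non-trivial $f\in\ker\rho_R$.
\end{thm}

A bound on the width places no bound on word length or on entropy. For instance, every class supported in a disc has width zero. We do not know of an earlier finite-dimensional representation of $\M_n$, for general $n$, that has been shown to be injective even on the braid group of a disc containing $P$.

Our second aim is to interpret Theorem~\ref{main} in terms of curves and of dynamics. Consider the graph whose vertices are the isotopy classes of non-separating simple closed curves in $\T\setminus P$, two vertices being adjacent if they have disjoint representatives. Let $\delta$ be its path metric, which is infinite between different components. If $\tF:\R^2\to\R^2$ lifts a homeomorphism of $\T$ that is homotopic to the identity, its \emph{rotation set} $\Rot(\tF)$ is the set of limits of sequences $(\tF^{k_i}(x_i)-x_i)/k_i$, where $k_i\to\infty$. This set is compact and convex~\cite{MZ}.

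\begin{cor}\label{maincor}
Let $n\geq 2$ and $R\geq 0$.
\begin{enumerate}[(i)]
\item If $f\in\ker\rho_R$ is non-trivial then $\delta(c,f(c))>R$ for every non-separating curve $c$.
\item The representation $\rho_R$ is injective on the stabiliser of every non-separating curve, and on the group of classes supported in any given subsurface whose components are planar.
\item Let $R\geq 2$, and let $F$ represent a non-trivial element of $\ker\rho_R$. For every linear form $\ell$ on $\R^2$ such that $\ell(\Z^2)=\Z$, the interval $\ell(\Rot(\tF))$ has length at least $R-1$. In particular, $\rho_2$ detects every non-trivial element of $\B_n$ that has a representative whose rotation set has empty interior.
\end{enumerate}
\end{cor}

These results fall short of the linearity of $\M_n$. The kernels of the $\rho_R$ have trivial intersection, but we do not know whether any one of them is trivial.

The plan of the paper is the following. In Section~\ref{sec:prelim}, we fix notation and state the result of Bigelow that we need. In Section~\ref{sec:construction}, we construct the local system (Proposition~\ref{prop:system}) and define $\rho_R$. Theorem~\ref{main} is proved in Section~\ref{sec:kernel}. In Section~\ref{sec:consequences}, we deduce Corollary~\ref{maincor}, and we explain why the construction does not carry over to higher genus (Proposition~\ref{prop:higher}).

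\section{Preliminaries on two-point configuration spaces}\label{sec:prelim}

Unless otherwise stated, homology and cohomology have real coefficients. If $u:X\to\C^*$ is continuous, we write $[u]\in H^1(X)$ for the class whose value on a loop $\gamma$ is the winding number of $u\circ\gamma$. We fix two algebraically independent positive real numbers $q$ and $t$. If $X$ is connected and $a,b\in H^1(X)$, let $\LL(a,b)$ be the real local system of rank one whose monodromy along $\gamma$ is $q^{a(\gamma)}t^{b(\gamma)}$. Since $q$ and $t$ are positive, the classes $a$ and $b$ need not be integral.

If $Y$ is a surface with marked points, let $C(Y)$ denote the space of unordered pairs of distinct unmarked points of $Y$. Let $D\subset\C$ be a closed disc with a finite set $Q$ of interior marked points. The \emph{planar local system} on $C(D)$ is $\LL_D=\LL(a_D,b_D)$, where
\begin{equation}\label{eq:planar}
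a_D=\sum_{z\in Q}\,[(x-z)(y-z)]\quad\text{and}\quad b_D=[(x-y)^2].
\end{equation}
A \emph{noodle} is a properly embedded arc $\nu\subset D\setminus Q$ whose endpoints lie on $\partial D$. The pairs of distinct points of $\nu$ form a contractible, properly embedded surface $\Sigma(\nu)\subset C(D)$. Once an orientation of $\Sigma(\nu)$ and a trivialisation of $\LL_D$ along it are chosen, intersection with $\Sigma(\nu)$ defines a linear form on $H_2(C(D);\LL_D)$.

\begin{prop}[Bigelow~\cite{Big}]\label{prop:bigelow}
Let $\alpha$ be an embedded arc that joins two distinct points of $Q$, and let $U\subset\operatorname{int}D$ be a closed disc neighbourhood of $\alpha$ such that $U\cap Q=\partial\alpha$. Let $\nu$ be a noodle. If every class in $H_2(C(U);\LL_D)$ has zero intersection with $\Sigma(\nu)$ then $\alpha$ is isotopic, relative to $\partial D\cup Q$, to an arc disjoint from $\nu$.
\end{prop}

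\begin{proof}
Choose a fork $\mathcal F$ whose tine edge is $\alpha$, and let $\langle\nu,\mathcal F\rangle\in\Z[q^{\pm1},t^{\pm1}]$ be the pairing defined in~\cite{Big}. The proof of the Basic Lemma of~\cite{Big} gives a compact $2$-cycle that coincides with $(1-q)^2(1+qt)$ times the surface of $\mathcal F$, except on configurations having a point in a prescribed neighbourhood of $\partial\alpha$. We carry out this construction in the twice-marked disc $U$, and we take the neighbourhood to be disjoint from $\nu$. Up to a unit, the intersection of the resulting cycle with $\Sigma(\nu)$ is $(1-q)^2(1+qt)\langle\nu,\mathcal F\rangle$. Since $q$ and $t$ are algebraically independent, the hypothesis implies that the Laurent polynomial $\langle\nu,\mathcal F\rangle$ is zero. The Key Lemma of~\cite{Big} states that this happens if and only if $\alpha$ may be isotoped off $\nu$ relative to $\partial D\cup Q$.
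\end{proof}

\section{Coverings of the torus and invariant local systems}\label{sec:construction}

From now on, we fix $n\geq2$ and $R\geq 0$, and we set $h=R+3$, so that $N=4h+4$. We may suppose that $P$ consists of the points $p_i=(0,i/(n+1))$, where $1\leq i\leq n$. Let $c_0=\R/\Z\times\{0\}$. Consider the $N$-fold cyclic covering
\[
\hT=\R/\Z\times\R/N\Z\longrightarrow\T,
\]
marked by the preimage $\hP$ of $P$. Let $\tau$ be the translation of $\hT$ by $v=(0,N/2)$. It is a deck transformation of order two, so it preserves $\hP$. On the band $E=\R/\Z\times(-N/2,N/2)$, we use the coordinate
\[
\xi(x_1,x_2)=\exp\bigl(2\pi(x_2-ix_1)\bigr)\in\C^*.
\]
This is an orientation-preserving embedding, and $|\xi|$ increases with the height $x_2$.

\subsection{An invariant cohomology class}

Let $W=\hT\setminus\{0,v\}$.

\begin{lem}\label{lem:theta}
The $(-1)$-eigenspace of $\tau$ on $H^1(W)$ is a line. It is spanned by a class $\theta$ that takes the value $1$ on a small positive loop around $0$. This class is invariant under $x\mapsto -x$, and on $E\setminus\{0\}$ we have
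\begin{equation}\label{eq:theta}
\theta=[\xi-1]-\tfrac12[\xi].
\end{equation}
\end{lem}

\begin{proof}
Evaluation on a small positive loop around $0$ gives an exact sequence
\[
0\to H^1(\hT)\to H^1(W)\to\R\to0.
\]
The translation $\tau$ acts trivially on $H^1(\hT)$. It exchanges the positive loops around $0$ and $v$, whose sum is null-homologous in $W$, so it acts by $-1$ on the quotient $\R$. This proves the first two assertions. The map $x\mapsto-x$ commutes with $\tau$, fixes $0$ and preserves orientation, and so it fixes $\theta$.

Let $\gamma_+$ and $\gamma_-$ be the horizontal circles at heights $N/4$ and $-N/4$, oriented so that $[\xi]$ takes the value $1$ on both. They are exchanged by $\tau$, and $\gamma_+-\gamma_-$ is homologous to the positive loop around $0$. Hence $\theta(\gamma_\pm)=\pm\frac12$. The right-hand side of~(\ref{eq:theta}) takes the same values, and $\gamma_+$ and $\gamma_-$ generate $H_1(E\setminus\{0\})$.
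\end{proof}

Let $X=\{(x,y)\in\hT\times\hT : x-y\in W\}$. We write $\theta(x-y)\in H^1(X)$ for the pull-back of $\theta$ under the difference map. For a fixed point $z$, we define $\theta(x-z)\in H^1(\hT\setminus\{z,\tau z\})$ in the same way.

\begin{lem}\label{lem:invariance}
Let $g$ be an orientation-preserving homeomorphism of $\hT$ that commutes with $\tau$.
\begin{enumerate}[(i)]
\item The map $g\times g$ preserves $X$ and fixes $\theta(x-y)$.
\item If $g(z)=z$ then $g$ fixes $\theta(x-z)$.
\end{enumerate}
\end{lem}

\begin{proof}\mbox{}
\begin{enumerate}[(i)]
\item The space $X$ is defined by the condition $x\notin\{y,\tau y\}$, so it is preserved by $g\times g$. The map $(x,y)\mapsto(x-y,y)$ identifies $X$ with $W\times\hT$, and the involution $\iota(x,y)=(\tau x,y)$ with $\tau\times\mathrm{id}$. By Lemma~\ref{lem:theta} and the K\"unneth formula, the $(-1)$-eigenspace of $\iota$ on $H^1(X)$ is spanned by $\theta(x-y)$. Since $g\times g$ commutes with $\iota$, it multiplies this class by a scalar. Now consider a loop in which $y$ is fixed and $x$ describes a small positive circle around $y$. Since $g$ preserves orientation, $\theta(x-y)$ takes the value $1$ both on this loop and on its image. The scalar is thus equal to $1$.
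\item This follows from~(i) by restriction to the slice $y=z$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The local system}

Let $\mathcal C$ be the space of unordered pairs $\{x,y\}\subset\hT\setminus\hP$ for which $y\notin\{x,\tau x\}$, and let $\mathcal C'\subset X$ be the corresponding space of ordered pairs. Both are connected, oriented $4$-manifolds. We identify $H^1(\mathcal C)$ with the subspace of $H^1(\mathcal C')$ that is fixed by the exchange of $x$ and $y$. By Lemma~\ref{lem:theta}, this subspace contains the classes
\[
\omega_\Delta=\theta(x-y)\quad\text{and}\quad\omega_z=\theta(x-z)+\theta(y-z),\quad\text{where } z\in\hP.
\]
Let $A=\R/\Z\times[-h,h]$, let $Z=\hP\cap A$, and choose a point $z_*\in\hP$ whose height lies in $(-h-1,-h)$. We define
\[
a=\sum_{z\in Z}\omega_z+(|Z|+2)\,\omega_{z_*},\qquad b=2\omega_\Delta+2\omega_{z_*},\qquad \LL=\LL(a,b).
\]
Using $\xi$, we regard $A$ as a subsurface of the disc $D=\{\zeta\in\C:|\zeta|\leq e^{2\pi h}\}$, which we mark by $Q=\xi(Z)\cup\{0\}$. The upper boundary component of $A$ is then $\partial D$. Since $A\cap\tau A=\varnothing$, the space $C(A)$ is contained both in $\mathcal C$ and in $C(D)$.

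\begin{prop}\label{prop:system}\mbox{}
\begin{enumerate}[(i)]
\item Let $g$ be an orientation-preserving homeomorphism of $\hT$ that commutes with $\tau$ and fixes $\hP$ pointwise. Then $g$ acts on $\mathcal C$, and $g^*\LL\cong\LL$.
\item The restrictions of $\LL$ and $\LL_D$ to $C(A)$ are isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}\mbox{}
\begin{enumerate}[(i)]
\item By Lemma~\ref{lem:invariance}, $g$ fixes $\omega_\Delta$ and all of the $\omega_z$, and hence $a$ and $b$.
\item The heights of two points of $A\cup\{z_*\}$ differ by less than $2h+1<N/2$. So equation~(\ref{eq:theta}) applies to their difference, on which $\xi$ is the quotient of the two values of $\xi$. Let $\kappa=[\xi(x)\xi(y)]$. On $C(A)$, we obtain
\begin{align*}
\omega_\Delta&=\tfrac12\bigl[(\xi(x)-\xi(y))^2\bigr]-\tfrac12\kappa,\\
\omega_z&=\bigl[(\xi(x)-\xi(z))(\xi(y)-\xi(z))\bigr]-\tfrac12\kappa\quad\text{for all } z\in Z\cup\{z_*\}.
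\end{align*}
Now $|\xi(z_*)|<|\xi(x)|$ for all $x\in A$. So if $z=z_*$, the bracket in the second line is equal to $\kappa$, and thus $\omega_{z_*}=\frac12\kappa$. It follows that
\[
a=\sum_{z\in Z}\bigl[(\xi(x)-\xi(z))(\xi(y)-\xi(z))\bigr]+\kappa\quad\text{and}\quad b=\bigl[(\xi(x)-\xi(y))^2\bigr]
\]
on $C(A)$. These are the classes of equation~(\ref{eq:planar}), where $\kappa$ is the term that corresponds to $0\in Q$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The representation $\rho_R$}

Intersection with $c_0$ defines a class $\varepsilon\in H^1(\T,P;\Z/N\Z)$. Let $G$ be the subgroup of $\M_n$ whose elements fix $\varepsilon$ and each point of $P$. Since $H^1(\T,P;\Z/N\Z)$ has $N^{n+1}$ elements, the index of $G$ is at most $n!\,N^{n+1}$.

\begin{lem}\label{lem:lift}
If $F$ represents an element of $G$ then it has a unique lift $\hF$ to $\hT$ that fixes $\hP$ pointwise. This lift commutes with $\tau$.
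\end{lem}

\begin{proof}
The covering is defined by the values of $\varepsilon$ on loops. So $F$ has a unique lift $\hF$ that fixes a chosen point $\widehat p_1$ above $p_1$. If $\gamma$ is a path from $p_1$ to $p_i$, the endpoint of its lift starting at $\widehat p_1$ is determined by $i$ and $\varepsilon(\gamma)$. These data are the same for $\gamma$ and $F(\gamma)$, so $\hF$ fixes $\hP$ pointwise. Finally, $\hF\tau\hF^{-1}$ is a deck transformation that agrees with $\tau$ on $\hP$, and is therefore equal to $\tau$.
\end{proof}

\begin{lem}\label{lem:dimension}
The space $V=H_2(\mathcal C;\LL)$ has dimension at most $(nN+2)^2$.
\end{lem}

\begin{proof}
By transfer, $V$ is a direct summand of $H_2(\mathcal C';\LL)$. The projection $\mathcal C'\to\hT\setminus\hP$ onto the first coordinate is a locally-trivial fibration whose fibre $\Phi$ is a torus with $nN+2$ points removed. The base and the fibre are homotopy equivalent to wedges of $nN+1$ and $nN+3$ circles respectively. Hence $H_2(\mathcal C';\LL)\cong H_1(\hT\setminus\hP;H_1(\Phi;\LL))$, and the dimension of this space is at most $(nN+1)(nN+3)$.
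\end{proof}

Let $F$ represent $f\in G$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:system}(i), there is an isomorphism $\hF^*\LL\cong\LL$, which is unique up to a scalar because $\mathcal C$ is connected. So $\hF$ induces an automorphism $\hF_*$ of $V$ that is well defined up to a scalar. An isotopy of $F$ relative to $P$ lifts to an isotopy of $\hF$ relative to $\hP$ that commutes with $\tau$, and thus induces an isotopy of $\mathcal C$. Conjugation by $\hF_*$ therefore depends only on $f$, and defines a representation
\[
\sigma:G\to\GL(\End V).
\]
Its kernel consists of those $f$ for which $\hF_*$ is a scalar. We set
\[
\rho_R=\operatorname{Ind}_G^{\M_n}(\sigma)\oplus H_1(\T).
\]
By Lemma~\ref{lem:dimension}, the dimension of $\rho_R$ satisfies the bound of Theorem~\ref{main}. By construction, $\ker\rho_R\subset\B_n\cap\ker\sigma$.

\section{The kernel of $\rho_R$}\label{sec:kernel}

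In this section, we show that an element of $\ker\rho_R$ of small width fixes a system of arcs that fills $\T$, and we deduce Theorem~\ref{main}. Let $A_0=\R/\Z\times[0,2]\subset A$.

\begin{lem}\label{lem:band}
Let $F$ represent an element of $G\cap\B_n$, and suppose that $w(c_0,F(c_0))\leq R$. Then $\hF(A_0)\subset\operatorname{int}A$.
\end{lem}

\begin{proof}
Let $F_\infty$ be the lift of $F$ to the cylinder $\R/\Z\times\R$ that fixes the point $(0,1/(n+1))$. It commutes with the deck transformations, and it induces $\hF$ on $\hT$. The annulus $F_\infty(\R/\Z\times[0,2])$ is bounded by a lift of $F(c_0)$ and by the translate of this lift by $(0,2)$. The extrema of the height on this annulus are attained on its boundary, so they differ by at most $R+2$. The annulus contains a point whose height lies in $(0,1)$. Hence it is contained in $\R/\Z\times(-h,h)$.
\end{proof}

\begin{prop}\label{prop:arcs}
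Let $F$ represent an element of $\ker\rho_R$, and suppose that $w(c_0,F(c_0))\leq R$. Let $\alpha\subset\operatorname{int}A_0$ be an embedded arc that joins two distinct points of $\hP$ and whose interior avoids $\hP$. Then $\hF(\alpha)$ is homotopic to $\alpha$ through paths that have the same endpoints and whose interiors avoid $\hP$.
\end{prop}

\begin{proof}
Choose a closed disc neighbourhood $U\subset\operatorname{int}A_0$ of $\alpha$ such that $U\cap\hP=\partial\alpha$. Join $U$ to $\partial D$ by an embedded path in $A\setminus Z$ that avoids the lower boundary component of $A$, and let $U^+$ be a small regular neighbourhood of the union of $U$ and this path. Then $U^+$ is a disc that contains exactly two marked points. It is cut off from $D$ by a noodle $\nu\subset A$ that is disjoint from $U$.

The annulus $\R/\Z\times[h,h+1]$ contains $n\geq2$ points of $\hP$. Prolong the two ends of $\nu$ in this annulus to obtain an embedded arc that joins two of these points and whose interior $\nu'$ avoids $\hP$. The line $\nu'$ is properly embedded in $\hT\setminus\hP$. It is disjoint from $\tau(\nu')$ because its heights lie in $[-h,h+1]$. So the pairs of distinct points of $\nu'$ form a contractible, properly embedded surface without boundary in $\mathcal C$. Intersection with this surface defines a linear form $\lambda:V\to\R$. The surface meets $C(A)$ in $\Sigma(\nu)$. By Proposition~\ref{prop:system}(ii), on cycles supported in $C(\operatorname{int}A)$, the form $\lambda$ is thus a non-zero multiple of the intersection with $\Sigma(\nu)$ computed in $C(D)$.

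For a disc $Y\subset\operatorname{int}A$, let $V_Y$ denote the image of $H_2(C(Y);\LL)$ in $V$. By Lemma~\ref{lem:band}, $\hF(U)$ is such a disc, and $V_{\hF(U)}=\hF_*(V_U)$. But $\hF_*$ is a non-zero scalar, so
\[
V_{\hF(U)}=V_U.
\]
Since $U\cap\nu=\varnothing$, the form $\lambda$ vanishes on $V_U$, and hence on $V_{\hF(U)}$.

As $\hF$ fixes $\hP$ pointwise, the arcs $\hF(\alpha)$ and $\alpha$ have the same endpoints, and these are the only marked points of $\hF(U)$. By Proposition~\ref{prop:bigelow}, $\hF(\alpha)$ is isotopic in $D$, relative to $Q$, to an arc that is disjoint from $\nu$ and so lies in $U^+$. In a disc with two marked points, there is a single isotopy class of arcs joining them. Therefore $\hF(\alpha)$ is isotopic to $\alpha$ in $D$ relative to $Q$. These arcs avoid $0\in Q$ throughout the isotopy. Composing with the radial retraction of $D\setminus\{0\}$ onto $A$, which sends the complement of $A$ to a circle without marked points, we obtain the required homotopy.
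\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to show that if $f\in\ker\rho_R$ and $w(f)\leq R$ then $f=1$. Every non-separating curve in $\T\setminus P$ is sent to $c_0$ by an orientation-preserving homeomorphism of $(\T,P)$. Since $\ker\rho_R$ is normal in $\M_n$, after conjugation we may suppose that $f$ has a representative $F$ for which $w(c_0,F(c_0))\leq R$.

In $A_0$, let $\widehat p_i=(0,i/(n+1))$ for $1\leq i\leq n$, and let $\widehat p_{n+1}=\widehat p_1+(0,1)$. For $1\leq i\leq n$, let $\alpha_i$ be the vertical segment from $\widehat p_i$ to $\widehat p_{i+1}$. Let $\alpha_0$ be the arc $s\mapsto(s,(1+s)/(n+1))$, $0\leq s\leq1$, which joins $\widehat p_1$ to $\widehat p_2$ after one horizontal turn. The projections $\overline\alpha_0,\ldots,\overline\alpha_n$ of these arcs to $\T$ are pairwise non-isotopic embedded arcs, each with distinct endpoints. Their interiors are disjoint, and they cut $\T$ into a disc.

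Applying Proposition~\ref{prop:arcs} and projecting to $\T$, we see that $F(\overline\alpha_i)$ is homotopic to $\overline\alpha_i$ in $(\T,P)$ for all $0\leq i\leq n$. These two arcs are then isotopic~\cite[Section~1.2.7]{FM}, and their orientations correspond because $F$ fixes $P$ pointwise. By the Alexander method~\cite[Proposition~2.8]{FM}, $F$ is isotopic to a homeomorphism that fixes the union of the $\overline\alpha_i$ pointwise, and hence to the identity.
\end{proof}

\section{Curves, rotation sets and surfaces of higher genus}\label{sec:consequences}

We first give two estimates for the width. They are of the same kind as the comparisons between crossing numbers, distances and rotation sets in~\cite{Irm,BHMMW}, and we include the proofs for completeness.

\begin{lem}\label{lem:width}
Let $f\in\B_n$.
\begin{enumerate}[(i)]
\item For every non-separating curve $c$, we have $w(f)\leq\delta(c,f(c))$.
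\item Let $F$ represent $f$, let $\ell$ be a linear form on $\R^2$ such that $\ell(\Z^2)=\Z$, and let $r\geq1$ be an integer. If $\ell(\Rot(\tF))$ has length less than $r$ then $w(f)\leq r+1$.
\end{enumerate}
\end{lem}

\begin{proof}\mbox{}
\begin{enumerate}[(i)]
\item We may suppose that $r=\delta(c,f(c))$ is finite. There exist non-separating curves $\gamma_0=c,\gamma_1,\ldots,\gamma_r$, each disjoint from the previous one, and a representative $F$ of $f$ such that $F(c)=\gamma_r$. All of these curves are parallel in $\T$. A lift of $\gamma_{j+1}$ lies between two consecutive lifts of $\gamma_j$, so $w(c,\gamma_{j+1})\leq w(c,\gamma_j)+1$. The result follows by induction.
\item By compactness and the definition of the rotation set, there exist $k\geq1$ and an open interval $I$ of length $r$ that contains $\ell(\tF^k(x)-x)/k$ for all $x\in\R^2$. The function $\phi=\frac1k\sum_{j=0}^{k-1}\ell\circ\tF^j$ satisfies
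\[
\phi(x+e)=\phi(x)+\ell(e)\quad\text{and}\quad\phi(\tF(x))-\phi(x)\in I
\]
for all $x\in\R^2$ and $e\in\Z^2$. Both properties persist if we replace the periodic function $\phi-\ell$ by a sufficiently close smooth one. Then $\phi$ induces a smooth map $\T\to\R/\Z$. Choose a regular value that is not attained on $P$. Its preimage is Poincar\'e dual to $\ell$, so it has a non-separating component $c$, and $\ell$ vanishes on the homology class of $c$. The infinite cyclic covering associated with $c$ is thus $\R^2/(\Z^2\cap\ker\ell)$. The maps $\phi$ and $\tF$ descend to this covering. With a suitable numbering, $\phi$ is equal to $s+j$ on $c^{(j)}$, where $s$ is a constant. So the lift $\tF(c^{(0)})$ of $F(c)$ can only meet $c^{(j)}$ if $j\in I$. Since $I$ contains at most $r$ integers, we have $w(c,F(c))\leq r+1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]\mbox{}
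\begin{enumerate}[(i)]
\item This follows from Theorem~\ref{main} and Lemma~\ref{lem:width}(i).
\item The first assertion follows from~(i). For the second, let $Y$ be a subsurface whose components are planar. If some component of $\partial Y$ is non-separating, it is fixed by all of the classes supported in $Y$. If not, each component of $\partial Y$ bounds a disc in $\T$, and by planarity $Y$ is contained in a disjoint union of such discs. The complement of this union contains a non-separating curve. In both cases, the first assertion applies.
\item The first assertion follows from Theorem~\ref{main} and Lemma~\ref{lem:width}(ii), where $r=R-1$. A compact convex subset of $\R^2$ with empty interior is a point or a segment. By Dirichlet's approximation theorem, its image under a suitable form $\ell$ has length less than $1$, which gives the second assertion.\qedhere
\end{enumerate}
\end{proof}

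The mapping class group of a genus one surface with boundary embeds in some $\M_n$, by gluing a twice-marked disc to each boundary component~\cite[Theorem~3.18]{FM}. Parts~(i) and~(ii) of Corollary~\ref{maincor} therefore hold for these groups too.

We end by showing that the class $\omega_\Delta$ has no counterpart in higher genus, whatever the choice of covering.

\begin{prop}\label{prop:higher}
Let $S$ be a closed oriented surface of genus $g\geq2$, let $\widehat S\to S$ be a connected finite regular covering with group $\Gamma$, and let $\hP\subset\widehat S$ be the preimage of a finite set. Let $X_\Gamma$ be the space of pairs $(x,y)$ of points of $\widehat S\setminus\hP$ for which $y\notin\Gamma x$. Then every class in $H^1(X_\Gamma)$ vanishes on a meridian of the diagonal.
\end{prop}

\begin{proof}
The complement of $X_\Gamma$ in $\widehat S\times\widehat S$ is the union of the graphs of the elements of $\Gamma$ and of finitely many fibres of the two projections. Given a class in $H^1(X_\Gamma)$, weight each of these surfaces by the value of the class on its meridian. By duality and the exact sequence of the pair $(\widehat S\times\widehat S,X_\Gamma)$, the weighted sum is zero in $H_2(\widehat S\times\widehat S)$. Let $r_\gamma$ be the weight of the graph of $\gamma$. Taking the K\"unneth component in $H_1(\widehat S)\otimes H_1(\widehat S)$, we see that $\sum_\gamma r_\gamma\gamma$ annihilates $H_1(\widehat S)$. By the Chevalley--Weil formula, $H_1(\widehat S)\cong\R^2\oplus\R[\Gamma]^{2g-2}$ as a $\Gamma$-module. Since $g\geq2$, all of the $r_\gamma$ vanish, and in particular so does the weight of the diagonal.
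\end{proof}

In genus one, the bound on the width is used only in Lemma~\ref{lem:band}. Without it, $\hF(\alpha)$ may leave $A$ and wind around the singularities of opposite sign. Bigelow's proof of the Key Lemma uses the fact that all of the marked points are counted with the same sign, and we have no substitute for it in this situation.

\end{document}
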